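\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\eps{{\varepsilon}}
\def\reals{\mathbb{R}}
\def\Vol{{\rm Vol}}
\def\bn{\mathbf{n}}
\def\one{\mathbf{1}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fg{\mathfrak{g}}

\title[A short proof of mixing for $T, T^{-1}$ transformations]
{A short proof of mixing for generalized $T, T^{-1}$ transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Dong, Kanigowski and N\'andori showed that a generalized $T, T^{-1}$ transformation with ergodic fiber is (multiple) mixing if its cocycle satisfies the (multiple) mixing local limit theorem. We give a short proof which treats all orders at once and relies only on Fubini's theorem, Fatou's lemma and an orthogonality argument. We also give a short proof of their mixing rates for ergodic fibers, which shows that the double Edgeworth expansion assumed for the best rate can be replaced by the single one.
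\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flow which is merely ergodic can give rise to a mixing system if it is run for a random amount of time. Generalized $T, T^{-1}$ transformations, in which the randomness is supplied by another dynamical system, are the basic model of this phenomenon. They include random walks in random scenery, and they are known for their nonstandard limit laws \cite{KS79} and as natural examples of K systems which are not Bernoulli \cite{Kal82}.

These transformations are defined as follows. Let $f$ be a measurable map of a compact metric space $X$ which preserves a Borel probability measure $\mu$, and let $(G_t)_{t\in\reals^d}$ be a measurable, measure preserving action on a standard probability space $(Y,\nu)$. For a measurable function $\tau:X\to\reals^d$ put
$$ F(x,y)=(fx, G_{\tau(x)}y), \qquad \zeta=\mu\times\nu,\qquad \tau_n=\sum_{i=0}^{n-1}\tau\circ f^i . $$
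Then $\zeta$ is $F$-invariant and $F^n(x,y)=(f^nx,G_{\tau_n(x)}y)$.

The basic mixing theorem of Dolgopyat, Dong, Kanigowski and N\'andori \cite[Theorem 2.5]{DDKN} says that, for ergodic $G$, the mixing local limit theorem (LLT) for $\tau$ implies mixing of $F$, and the mixing multiple LLT implies multiple mixing. In their proof of the first statement, $\reals^d$ is cut into small cubes, the distant cubes are discarded, and the LLT is applied uniformly to the others. The resulting Riemann sum is compared with its translates, and the average over the translates is evaluated by the ergodic theorem. The second statement is left to the reader. Similar box decompositions are used to derive local-global mixing from the LLT in \cite{DN22}, following \cite{Br05}.

For invertible $f$ there are other approaches. Lema\'nczyk and Parreau \cite{LP12} lift mixing from $f$ to $F$ by means of spectral theory and joinings, under a cohomological condition on $\tau$. According to the recent preprint \cite{OAI26} on Rokhlin's problem, multiple mixing then follows from mixing. Neither result is used here.

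Our proof rests on two observations.

(1) It is enough to test mixing on observables which are convolutions, along the orbits of $G$, with step functions. For those, the correlation is \emph{exactly} the integral of the expression appearing in the LLT against a bounded function. Moreover, unless the observable is constant in the fiber, the step function can be taken to have zero integral, and then the main term of the LLT vanishes.

(2) The LLT, regarded as a pointwise statement about the position of the cubes, automatically holds in $L^1$.

Hence there is no discretization, no truncation and no appeal to an ergodic theorem. We need no uniformity in the LLT and no regularity of the limiting density, and the number of observables plays no role.

The tools are classical. The density statement in (1) is a version of the coboundary argument in F.~Riesz's proof of the mean ergodic theorem \cite{Ri38} (see \cite{BE74} for ergodic theorems with general weights), and (2) is Scheff\'e's lemma \cite{Sch47} in the form given by Pratt \cite{Pr60}. Our contribution is to connect them by the identity \eqref{EqKey} below.

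Section \ref{ScLLT} contains the complete proof of the mixing theorem. In Section \ref{ScRates}, which is independent of it, we reprove and strengthen its quantitative versions \cite[Theorems 6.3 and 6.4]{DDKN}. The results of \cite{DDKN} which require $G$ to be mixing are not discussed.

\section{From the Local Limit Theorem to Mixing}
\label{ScLLT}

We write $\mu(A)=\int A\,d\mu$, and similarly for other measures. Fix $m\geq 1$. We denote by $\bn$ a tuple of integers $0=n_0<n_1<\dots<n_m$, and $\bn\to\infty$ means that $\min_j(n_j-n_{j-1})\to\infty$. A \emph{step function} is a finite linear combination of indicators of cubes in $\reals^d$. Given $A_0,\dots,A_m\in C(X)$ and step functions $\phi_1,\dots,\phi_m$, let
$$ K_\bn(t)=\mu\Bigg(\prod_{j=0}^m A_j\circ f^{n_j}\ \prod_{j=1}^m\phi_j(\tau_{n_j}-t_j)\Bigg),
\qquad t=(t_1,\dots,t_m)\in\reals^{dm}. $$

\begin{definition}
\label{DefLLT}
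$\tau$ satisfies the \emph{LLT of order $m$} if there are a probability density $\fq$ on $\reals^{dm}$ and invertible affine maps $\Lambda_\bn$ of $\reals^{dm}$, with Jacobians $J_\bn=|\det D\Lambda_\bn|$, such that
\begin{equation}
\label{EqLLT}
\lim_{\bn\to\infty} J_\bn K_\bn(\Lambda_\bn z)=\fq(z)\prod_{j=0}^m\mu(A_j)\prod_{j=1}^m\int_{\reals^d}\phi_j
\end{equation}
for all $z\in\reals^{dm}$, all $A_j\in C(X)$ and all indicators of cubes $\phi_j$. By multilinearity, \eqref{EqLLT} then holds for all step functions.
\end{definition}

The \emph{mixing LLT} of \cite[Definition 2.1]{DDKN} is the case
$$ m=1,\qquad \Lambda_n z=D_n+L_nz,\qquad J_n=L_n^d,\qquad \fq=\fp, $$
where $D_n$ is a centering, $L_n$ is a scale and $\fp$ is a bounded probability density on $\reals^d$. The \emph{mixing multiple LLT} is \eqref{EqLLT} for every $m$ with
$$ J_\bn=\prod_{j=1}^m L^d_{n_j-n_{j-1}},\qquad \fq(z)=\prod_{j=1}^m\fp(z_j-z_{j-1}), \qquad z_0=0,$$
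\begin{equation}
\label{EqPos}
(\Lambda_\bn z)_j=D_{n_j}+\sum_{i=1}^j L_{n_i-n_{i-1}}(z_i-z_{i-1})
\end{equation}
(this corrects a misprint in \cite[Definition 2.2]{DDKN}, see Remark \ref{RmMisprint}). In \cite{DDKN} both properties include a uniformity requirement as well, which we do not need.

\begin{theorem}
\label{ThMain}
Let $G$ be ergodic and let $\tau$ satisfy the LLT of order $m$. Then for all $H_0,\dots,H_m\in L^\infty(\zeta)$
\begin{equation}
\label{EqMix}
\lim_{\bn\to\infty}\zeta\Bigg(\prod_{j=0}^m H_j\circ F^{n_j}\Bigg)=\prod_{j=0}^m\zeta(H_j).
\end{equation}
In particular, for ergodic $G$,

(a) the mixing LLT implies that $F$ is mixing;

(b) the mixing multiple LLT implies that $F$ is mixing of all orders.
\end{theorem}

We begin with two lemmas.

\begin{lemma}
\label{LmL1}
For all $A_j\in C(X)$ and all step functions $\phi_j$, the convergence in \eqref{EqLLT} holds in $L^1(\reals^{dm},dz)$.
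\end{lemma}

\begin{proof}
Write \eqref{EqLLT} as $k_\bn(z)\to k(z)$. Choose a constant $c$ and a cube $Q$ such that $|A_j|\leq c$ and $|\phi_j|\leq c\one_Q$ for all $j$. Let $g_\bn(z)\to g(z)$ be the relation \eqref{EqLLT} with every $A_j$ replaced by $c$ and every $\phi_j$ by $c\one_Q$. Then $|k_\bn|\leq g_\bn$ and $|k|\leq g$. The substitution $t=\Lambda_\bn z$ and Fubini's theorem give $\int g_\bn=c^{2m+1}\Vol(Q)^m=\int g$. Fatou's lemma, applied to the nonnegative functions $g_\bn+g-|k_\bn-k|$, now yields
$2\int g\leq 2\int g-\limsup\int|k_\bn-k|$.
\end{proof}

For a step function $\phi$ and a bounded measurable function $b$ on $Y$, define the bounded function $(\phi*b)(y)=\int_{\reals^d}\phi(-t)\,b(G_ty)\,dt$. Then
\begin{equation}
\label{EqConv}
(\phi*b)(G_sy)=\int_{\reals^d}\phi(s-t)\,b(G_ty)\,dt,
\qquad \nu(\phi*b)=\nu(b)\int_{\reals^d}\phi .
\end{equation}

\begin{lemma}
\label{LmDense}
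If $G$ is ergodic, then the constant $1$ and the functions $\phi*b$ with $\int\phi=0$ span a dense subspace of $L^2(\nu)$.
\end{lemma}

\begin{proof}
Let $u$ be orthogonal to all of these functions. For each $b$, the continuous function $t\mapsto\nu(u\cdot b\circ G_t)$ integrates to zero against every step function with zero integral. So it has the same average over all cubes, and hence it is constant. Since $b$ is arbitrary, $u\circ G_{-t}=u$ for all $t$. By ergodicity $u$ is constant, and $u\perp 1$ gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
If all observables except $H_j$ are fixed and bounded, then the correlation in \eqref{EqMix} and its claimed limit are linear functionals of $H_j\in L^2(\zeta)$, bounded uniformly in $\bn$. So we may approximate the observables one at a time. By Lemma \ref{LmDense}, it is therefore enough to take $H_j(x,y)=A_j(x)B_j(y)$, where $A_j\in C(X)$, $B_0$ is bounded, and for each $j\geq1$ we have $B_j=\phi_j*b_j$ with
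$$ \text{either}\quad \int\phi_j=0, \qquad\text{or}\quad \phi_j=\one_{[0,1]^d}\ \text{ and }\ b_j=1 . $$
The function $R(t)=\nu\big(B_0\prod_{j=1}^m b_j\circ G_{t_j}\big)$ is bounded on $\reals^{dm}$. Formula \eqref{EqConv} with $s=\tau_{n_j}(x)$ and Fubini's theorem give
\begin{equation}
\label{EqKey}
\zeta\Bigg(\prod_{j=0}^m H_j\circ F^{n_j}\Bigg)=\int_{\reals^{dm}}K_\bn(t)R(t)\,dt .
\end{equation}
Substitute $t=\Lambda_\bn z$. By Lemma \ref{LmL1}, the last integral differs by $o(1)$ from
\begin{equation}
\label{EqMainTerm}
\Bigg(\prod_{j=0}^m\mu(A_j)\Bigg)\Bigg(\prod_{j=1}^m\int\phi_j\Bigg)\int_{\reals^{dm}}\fq(z)R(\Lambda_\bn z)\,dz .
\end{equation}
If $\int\phi_j=0$ for some $j$, then \eqref{EqMainTerm} vanishes, and so does $\zeta(H_j)$ by \eqref{EqConv}. Otherwise $B_1=\dots=B_m=1$ and $R\equiv\nu(B_0)$, so \eqref{EqMainTerm} equals $\nu(B_0)\prod_j\mu(A_j)=\prod_j\zeta(H_j)$. In both cases \eqref{EqMix} follows.
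\end{proof}

\begin{remark}
\label{RmMisprint}
As printed, \cite[Definition 2.2]{DDKN} has the same $J_\bn$ and $\fq$ as above, but it puts the $j$-th cube at $D_{n_j}+L_{n_j}z_j$ instead of \eqref{EqPos}. No cocycle satisfies that version, so nothing is lost by the correction. Indeed, the case $m=1$ with arbitrarily large cubes forces $L_n^d\to\infty$. Take $m=2$, $A_j=1$ and unit cubes, and integrate in $z$. Fatou's lemma gives
$\liminf_{\bn\to\infty}L^d_{n_2-n_1}/L^d_{n_2}\geq1$,
which fails if $n_1$ grows sufficiently fast compared with $n_2-n_1$. One could instead keep the printed positions and replace the prefactor by their Jacobian. Definition \ref{DefLLT}, and hence Theorem \ref{ThMain}, covers this reading too.
\end{remark}

\section{Rates of mixing for ergodic fibers}
\label{ScRates}

\subsection{Results}
In this section $X$ and $Y$ are compact manifolds and the action $G$ is smooth. Observables are real valued, and $\|\cdot\|$ denotes the $C^k$ norm for a fixed, sufficiently large integer $k$. Let
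$$ S_T^B=\int_{[0,T]^d}B\circ G_t\,dt,\qquad
\rho_{H_0,H_1}(N)=\zeta(H_0\cdot H_1\circ F^N)-\zeta(H_0)\zeta(H_1). $$
We list the parts of the hypotheses of \cite[Section 6]{DDKN} that we need, with the same labels. Below, $\fg$ is a nondegenerate centered Gaussian density, and the $P_N$ are polynomials of bounded degree which depend on $A_0, A_1$ and have coefficients $O(\|A_0\|\|A_1\|)$. The functions $\phi_i\in C^k(\reals^d)$ are supported in boxes $Q_i$. Finally, $\beta<1$, and $B\in C^k(Y)$ is any function with zero mean.

\begin{itemize}
\item[(A1)] (Edgeworth expansion.)
$$ \mu\big(A_0\cdot A_1\circ f^N\cdot\phi_1(\tau_N)\big)=\int\phi_1(\sqrt Nz)P_N(z)\fg(z)\,dz $$
up to an error $O\big(\|A_0\|\|A_1\|\|\phi_1\|\Vol(Q_1)N^{-(d+r_1)/2}\big)$.

\item[(A1$'$)] (Double Edgeworth expansion, at the times $N$ and $2N$.)
\begin{multline*}
\mu\big(A_0\cdot A_1\circ f^N\cdot\phi_1(\tau_N)\phi_2(\tau_{2N})\big)\\
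=\iint\phi_1(\sqrt Nz)\,\phi_2\big(\sqrt N(z+w)\big)P_N(z,w)\fg(z)\fg(w)\,dz\,dw
\end{multline*}
up to an error $O\big(\|A_0\|\|A_1\|\|\phi_1\|\|\phi_2\|\Vol(Q_1)\Vol(Q_2)N^{-d-r_1/2}\big)$.

\item[(A2)] $\mu(|\tau_N|>N^{1/2+\eps})=O_\eps(N^{-r_2})$ for every $\eps>0$.

\item[(A3)] $\nu(|S_T^B|>T^{d\beta})=O(\|B\|T^{-r_3})$.

\item[(A3$'$)] $\nu(|S_T^B|>T^{d\beta})=O_{B,M}(T^{-M})$ for every $M$.

\item[(A4)] $\mu(A_0\cdot A_1\circ f^N)=\mu(A_0)\mu(A_1)+O(\|A_0\|\|A_1\|N^{-r_4})$.
\end{itemize}

\begin{theorem}
\label{ThRate}
Assume (A2), (A4), and one of (A1), (A1$'$). Suppose that for some $\gamma>0$, all $T\geq1$ and all $B\in C^k(Y)$ with zero mean
\begin{equation}
\label{EqVar}
\nu\big(|T^{-d}S_T^B|^2\big)\leq C\|B\|^2\,T^{-\gamma}.
\end{equation}
Then there is $K$ such that for every $\delta>0$
$$ |\rho_{H_0,H_1}(N)|\leq C_\delta\|H_0\|_{C^K}\|H_1\|_{C^K}
\big(N^{-\gamma/2}+N^{-r_1/2+\delta}+N^{-r_2}+N^{-r_4}\big). $$
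\end{theorem}

\begin{corollary}
\label{CrRate}
Assume (A2) and (A4) with $r_2,r_4>d(1-\beta)$.

(a) If (A1) and (A3) hold with $r_1,r_3>d(1-\beta)$, then
$$ |\rho_{H_0,H_1}(N)|\leq C\|H_0\|_{C^K}\|H_1\|_{C^K}N^{d(\beta-1)/2}. $$

(b) If (A3$'$) holds, and one of (A1), (A1$'$) holds with $r_1>2d(1-\beta)$, then
$$ |\rho_{H_0,H_1}(N)|\leq C\|H_0\|_{C^K}\|H_1\|_{C^K}N^{d(\beta-1)}. $$
\end{corollary}

\begin{proof}
For $\|B\|=1$ the left hand side of \eqref{EqVar} is at most $T^{2d(\beta-1)}+\nu(|S_T^B|>T^{d\beta})$. Hence (A3) gives \eqref{EqVar} with $\gamma=d(1-\beta)$. Under (A3$'$) the same estimate shows that $\sup_{T\geq1}T^{-d\beta}\|S_T^B\|_{L^2}<\infty$ for each $B$, and the uniform boundedness principle gives \eqref{EqVar} with $\gamma=2d(1-\beta)$. In both cases apply Theorem \ref{ThRate} with $\delta=(r_1-\gamma)/2$.
\end{proof}

Part (a) contains \cite[Theorem 6.3]{DDKN}, and part (b) with (A1$'$) contains \cite[Theorem 6.4]{DDKN}. Part (b) with (A1) goes beyond \cite{DDKN}. This is useful because the double expansion is left there as an open problem, while single expansions have been obtained for several classes of systems \cite{FP22, DQ26}.

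The proofs in \cite{DDKN} proceed by repeated integration by parts. We use instead the fact that the rate is governed by the spectral mass near the origin, an idea which appears in the work of Giulietti, Hammerlindl and Ravotti \cite{GHR22} on global-local mixing.

\subsection{Proof of Theorem \ref{ThRate}}
Embed $X$ and $Y$ into tori, extend $H\in C^K(X\times Y)$ to the product of these tori with a comparable norm, and expand it in a real Fourier series. For large $K$ this gives $H(x,y)=\sum_l A^{(l)}(x)B^{(l)}(y)$ with $\sum_l\|A^{(l)}\|\|B^{(l)}\|\leq C\|H\|_{C^K}$. So we may suppose that $H_j=A_jB_j$ with $\|A_j\|,\|B_j\|=O(1)$. Then
$$ \zeta(H_0\cdot H_1\circ F^N)=\mu\big(A_0\cdot A_1\circ f^N\cdot R(\tau_N)\big),
\qquad R(t)=\nu(B_0\cdot B_1\circ G_t). $$
Centering $B_0$ and $B_1$ subtracts from $R$ the constant $\nu(B_0)\nu(B_1)$, which contributes $\zeta(H_0)\zeta(H_1)+O(N^{-r_4})$ by (A4). So we may also suppose that $\nu(B_j)=0$. The derivatives of $R$ are obtained by applying the generating vector fields of $G$ to $B_1$, whence $\|R\|_{C^k(\reals^d)}=O(1)$.

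Let $\chi:\reals^d\to[0,1]$ be smooth, compactly supported and equal to $1$ for $|t|\leq2$. Put $\eps=\min\{1/2,\delta/(2d)\}$ and $\chi_N(t)=\chi(t/N^{1/2+\eps})$. Apply (A1) to $\phi_1=R\chi_N$, or (A1$'$) to $\phi_1=R\chi_N$ and $\phi_2=\chi_N$. In either case the error is $O(N^{2d\eps-r_1/2})$. Replacing $\chi_N$ by $1$ changes the left hand side by $O(N^{-r_2})$, due to (A2). It changes the Gaussian integral by less than any power of $N$. After integrating out $w$ in the case of (A1$'$), we obtain
\begin{equation}
\label{EqGauss}
\rho_{H_0,H_1}(N)=\int R(\sqrt Nz)P_N(z)\fg(z)\,dz+O\big(N^{-r_1/2+\delta}+N^{-r_2}\big),
\end{equation}
where the polynomials $P_N$ have bounded degree and bounded coefficients.

By the spectral theorem, $R(t)=\int e^{i\langle t,\xi\rangle}d\sigma(\xi)$ for a complex measure $\sigma$ with $|\sigma|\leq\sigma_0+\sigma_1$, where $\sigma_j$ is the spectral measure of $B_j$. Furthermore,
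$$ \nu\big(|T^{-d}S_T^{B_j}|^2\big)
=\int\prod_{l=1}^d\left|\frac{\sin(T\xi_l/2)}{T\xi_l/2}\right|^2d\sigma_j(\xi)
\geq 2^{-d}\,\sigma_j(|\xi|\leq1/T). $$
So \eqref{EqVar} gives $|\sigma|(|\xi|\leq s)\leq Cs^\gamma$ for $0<s\leq1$. For $s>1$ the same bound holds because $|\sigma|$ has mass $O(1)$. The Fourier transform of $P_N\fg$ is a polynomial times a Gaussian, and it is $O(e^{-c|\xi|^2})$ for some $c>0$, uniformly in $N$. Therefore the integral in \eqref{EqGauss} is bounded in absolute value by
$$ C\int e^{-cN|\xi|^2}\,d|\sigma|(\xi)
\leq C'\sum_{l=0}^\infty e^{-cl^2}\left(\frac{l+1}{\sqrt N}\right)^{\gamma}=O\big(N^{-\gamma/2}\big), $$
as required. \qed

\begin{thebibliography}{99}

\bibitem{BE74} Blum J., Eisenberg B.
{\em Generalized summing sequences and the mean ergodic theorem,}
Proc. AMS {\bf 42} (1974) 423--429.

\bibitem{Br05} Breuillard E.
{\em Distributions diophantiennes et th\'eor\`eme limite local sur $\reals^d$,}
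Probab. Theory Related Fields {\bf 132} (2005) 39--73.

\bibitem{DDKN} Dolgopyat D., Dong C., Kanigowski A., N\'andori P.
{\em Mixing properties of generalized $T, T^{-1}$ transformations,}
arXiv:2004.07298.

\bibitem{DN22} Dolgopyat D., N\'andori P.
{\em Infinite measure mixing for some mechanical systems,}
arXiv:1812.01174.

\bibitem{DQ26} Dong C., Qiao Q.
{\em Mixing local limit theorems and Edgeworth expansions for algebraic automorphisms and homogeneous flows,}
arXiv:2612.28054.

\bibitem{FP22} Fernando K., P\`ene F.
{\em Expansions in the local and the central limit theorems for dynamical systems,}
arXiv:2008.08726.

\bibitem{GHR22} Giulietti P., Hammerlindl A., Ravotti D.
{\em Quantitative global-local mixing for accessible skew products,}
arXiv:2006.06539.

\bibitem{Kal82} Kalikow S. A.
{\em $T,T^{-1}$ transformation is not loosely Bernoulli,}
Ann. of Math. {\bf 115} (1982) 393--409.

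\bibitem{KS79} Kesten H., Spitzer F.
{\em A limit theorem related to a new class of self-similar processes,}
Z. Wahrsch. Verw. Gebiete {\bf 50} (1979) 5--25.

\bibitem{LP12} Lema\'nczyk M., Parreau F.
{\em Lifting mixing properties by Rokhlin cocycles,}
arXiv:1102.0848.

\bibitem{OAI26} OpenAI.
{\em Rokhlin's multiple-mixing problem for one transformation,}
preprint (September 2026), github.com/openai/math.

\bibitem{Pr60} Pratt J. W.
{\em On interchanging limits and integrals,}
Ann. Math. Statist. {\bf 31} (1960) 74--77.

\bibitem{Ri38} Riesz F.
{\em Some mean ergodic theorems,}
J. London Math. Soc. {\bf 13} (1938) 274--278.

\bibitem{Sch47} Scheff\'e H.
{\em A useful convergence theorem for probability distributions,}
Ann. Math. Statist. {\bf 18} (1947) 434--438.

\end{thebibliography}
\end{document}
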